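# Counterexamples to the Laface–Ugaglia conjecture on linear systems in $\mathbb P^3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 2004 Laface and Ugaglia disproved Ciliberto's conjecture on special linear systems, and they then proposed a classification of the special systems in $\mathbb P^3$. We show that this classification fails for every number $r\ge 10$ of points, even for ample divisors. The new obstruction is a union of quadrics in a pencil. We compute its exact effect on a family of systems with unbounded multiplicities and unboundedly many points. As a consequence, speciality in $\mathbb P^3$ cannot be detected on a bounded number of the points, nor on a bounded number of subvarieties of the base locus. Both "special effect" conjectures of Bocci also fail.

## 1. Introduction

We work over $\mathbb C$. Let $X$ be the blow-up of $\mathbb P^3$ at very general points $p_1,\dots,p_r$. Write $D=(d;m_1,\dots,m_r)$ for the class $dH-\sum m_iE_i$, with exponents denoting repetitions. Put
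$$t(x)=\frac{x(x+1)}2,\qquad T(x)=\frac{x(x+1)(x+2)}6 .$$
If $d$ and all $m_i$ are nonnegative, then $h^2(D)=h^3(D)=0$ and
$$h^0(D)-h^1(D)=\chi(D)=\binom{d+3}{3}-\sum T(m_i).$$
The class $D$ is *special* if $h^0(D)\,h^1(D)\neq0$. It is *standard* if $d\ge m_1\ge\dots\ge m_r\ge0$ and $2d\ge m_1+m_2+m_3+m_4$. Cremona transformations reduce the computation of $h^0$ to standard classes.

### Previous results

Ciliberto [Ci] conjectured that the general member of a special system is singular along a rational curve. Laface and Ugaglia [LU04] showed that $(9;6,4^8)$ is a counterexample. Its speciality is caused by the quadric $Q$ through the nine points. For a standard class, let $Q$ be the strict transform of the quadric through $p_1,\dots,p_9$, and put
$$q(D)=\chi(D|_Q)=\tfrac12\,Q(D-Q)(D-K_X)=(d+1)^2-\sum_{i=1}^9t(m_i).$$
Any other choice of nine points gives a value at least as large.

**Laface–Ugaglia conjecture** ([LU12, Conjecture 6.3]). *Let $D$ be standard.*

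1. *If $q(D)\le0$, then $h^0(D)=h^0(D-Q)$.*
2. *If $q(D)>0$, then $D$ is special if and only if $d<m_1+m_2-1$.*

Statement (2) is also contained in the original formulation [LU06, Conjecture 4.1]. The conjecture has been verified in the following cases:

- at most eight points [DL];
- multiplicities at most $4$ [BB, Du];
- multiplicities at most $5$ in degree at least $9$ [BBCS];
- nine points of multiplicity at most $8$, and the systems $(d;m^9)$ with $d\le 2m+1$ [BDP].

Bocci [Bo] proposed two other replacements for Ciliberto's conjecture. They attribute speciality to irreducible "special effect varieties", and he showed that they account for the example of [LU04]. To my knowledge, no counterexample to statement (2) or to Bocci's conjectures has been published.

### New results

**Theorem 1.** *The Laface–Ugaglia conjecture is false for every $r\ge10$.*

(a) *The standard class $(24;12^5,11^3,8^2)$ has $q=1$, $d=m_1+m_2$, $\chi=7$ and $h^0\ge8$.*

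(b) *Let $r=8+k$ with $k\ge2$. Let $j\ge 2k+1$ and put $a=2j-5$, $m=2aj^2+1$, $n=4aj$. Then*
$$D=(2m+a;\ m^8,\ n^k)$$
*is standard and **ample**, satisfies $d>m_1+m_2$, and has*
$$\chi(D)>0,\qquad q(D)=a+1,\qquad h^1(D)\ge k(a-1).$$

The first case of (b) is $(507;251^8,100^2)$. Since $a$ is unbounded, the conjecture cannot be repaired by assuming ampleness, or by replacing $q>0$ with $q>c(r)$ for any function $c$.

From now on $r=8+k$, and $Q_i\subset X$ is the strict transform of the quadric through $p_1,\dots,p_8,p_{8+i}$. The next theorem gives the exact effect of these quadrics on an infinite family.

**Theorem 2.** *Let $m,n_1,\dots,n_k$ be positive integers with $\sum n_i\le m+1$, and let $D=(2m;m^7,m-1,n_1,\dots,n_k)$. Then*
$$h^0(D)=\max_{0\le a_i\le n_i}\chi\Big(D-\sum a_iQ_i\Big)=\max_{0\le a_i\le n_i}\Big[t\Big(m+1-\sum a_i\Big)-\sum T(n_i-a_i)\Big].$$
*If $n=\max n_i$ occurs $\kappa$ times among the $n_i$, then*
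$$h^1(D)=0\iff m+1-t(n)\ \ge\ \frac{\kappa-1}{2}.$$

When $D$ is standard, $m+1-t(n)=q(D)$. So the correct threshold for $q$ grows with the number of points.

The Laface–Ugaglia conjecture attributes the speciality of a standard class to one line or one quadric, hence to at most nine of the points. No such bound exists.

**Theorem 3.** *Let $k\ge2$ be even, let $n\ge2k$, and put $m=t(n)+k/2-2$. The class $D=(2m;m^7,m-1,n^k)$ is standard and special, with $q(D)=k/2-1$ and $h^1(D)=k/2$. Moreover:*

(a) *The base locus of $|D|$ is $Q_1\cup\dots\cup Q_k$. The singular locus of the general member contains no rational curve.*

(b) *If any one of the $8+k$ multiplicities is replaced by $0$, then $h^1$ becomes $0$.*

(c) *The restriction map $H^1(X,D)\to H^1(Y,D|_Y)$ is an isomorphism for $Y=Q_1+\dots+Q_k$. It is zero for every closed subscheme $Y$ supported on a union of fewer than $k$ irreducible subvarieties of the base locus.*

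By (a), all these systems have the property proved in [LU04] for $(9;6,4^8)$.

**Corollary 4.** *Bocci's Numerical and Cohomological Special Effect Conjectures both fail for $(18;9^7,8,4^2)$.*

The paper does not decide statement (1) of the conjecture, or the case $r=9$.

## 2. Quadrics in a pencil

The quadrics through $p_1,\dots,p_8$ form a pencil of class $F=2H-E_1-\dots-E_8$. Its base locus in $X$ is the strict transform $C$ of a smooth elliptic quartic. Since $F\cdot C=0$, the class $F$ is nef.

The surface $Q_i$ has class $F-E_{8+i}$. It is the blow-up of $\mathbb P^1\times\mathbb P^1$ at nine very general points. For $l\ne i$ we have $Q_i\cap Q_l=C$ and $Q_i\cap E_{8+l}=\emptyset$.

For $D=(d;m_1,\dots,m_8,n_1,\dots,n_k)$ put
$$e=D\cdot C=4d-\sum_{l=1}^8m_l,\qquad q_i=(d+1)^2-\sum_{l=1}^8t(m_l)-t(n_i).$$
Replacing $D$ by $D-Q_i$ lowers $\chi$ by $q_i$, leaves $e$ unchanged, and lowers each $q_l$ with $l\neq i$ by $e$. Therefore
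$$\chi(D-Q_1-\dots-Q_k)=\chi(D)+\binom k2e-\sum_{i=1}^kq_i. \tag{1}$$
The right side can exceed $\chi(D)$ even when every $q_i$ is positive.

**Proof of Theorem 1(a).** We have
$$q(D)=625-5\cdot78-3\cdot66-36=1,$$
$$\chi(D)=2925-5\cdot364-3\cdot286-2\cdot120=7 .$$
The class $D-Q_1-Q_2=(20;10^5,9^3,7^2)$ has
$$\chi=1771-5\cdot220-3\cdot165-2\cdot84=8.$$
Hence $h^0(D)\ge h^0(D-Q_1-Q_2)\ge8$. ∎

## 3. Ample counterexamples

On the blow-up of $\mathbb P^1\times\mathbb P^1$ at nine points, let $f_1,f_2$ be the ruling classes and $e_1,\dots,e_9$ the exceptional classes. Put $C=2f_1+2f_2-e_1-\dots-e_8$.

**Lemma 5.** *If the nine points are very general, then $f_i+j^2C-2je_9$ is nef for $i=1,2$ and every integer $j\ge0$.*

Nef classes of square zero on general blow-ups are studied in [CHMR], and finite quotients of $\mathbb P^1\times\mathbb P^1$ are used to produce such classes in [LU26]. We give a direct proof of the case we need.

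*Proof.* By symmetry take $i=1$. A class that is nef on one fibre of a smooth projective family is nef on the very general fibre. So it suffices to treat one configuration of nine distinct points.

Let $\iota(x,y)=(-x,-y)$. This involution of $\mathbb P^1\times\mathbb P^1$ has four fixed points. A general curve $C_0$ in the base point free system spanned by $1,x^2,y^2,x^2y^2,xy$ is smooth of bidegree $(2,2)$, is invariant, and misses the fixed points.

Let $Y_0$ be the minimal resolution of $(\mathbb P^1\times\mathbb P^1)/\iota$. It is a rational surface with four exceptional $(-2)$-curves $R_1,\dots,R_4$. Choose four points on the elliptic curve $C_0/\iota\subset Y_0$ such that no nontrivial integer combination of them lies in the image of the countable group $\operatorname{Pic}Y_0$. Let $Y$ be their blow-up, with exceptional curves $\varepsilon_1,\dots,\varepsilon_4$. Let $\bar C$ be the strict transform of $C_0/\iota$, and let $B$ be the fibre class of the map $Y\to\mathbb P^1$ given by $x^2$.

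There is a double cover $\pi:\tilde S\to Y$ branched along $\sum R_l$. Here $\tilde S$ is the blow-up of $\mathbb P^1\times\mathbb P^1$ at eight points of $C_0$ and at the four fixed points. Our nine points are those eight and the fixed point corresponding to $R_1$. We have
$$\pi^*B=2f_1,\qquad \pi^*R_1=2e_9,\qquad \pi^*\bar C=C=-\pi^*K_Y .$$
Thus $-K_Y\equiv\bar C$ is nef, and
$$B^2=\bar C^2=B\cdot R_l=\bar C\cdot R_l=0,\qquad B\cdot\bar C=2 .$$
Put $A=B+2j^2\bar C-2jR_1$. Then $\pi^*A=2(f_1+j^2C-2je_9)$, so it suffices to show that $A$ is nef.

We have $A^2=0$ and $A\cdot\bar C=2$. Also $h^2(A)=0$, because $(K_Y-A)\cdot\bar C<0$. By Riemann–Roch, $A$ is effective. Suppose that an irreducible curve $Z$ has $A\cdot Z<0$. Then $Z^2<0$, and adjunction leaves two cases.

*Case $Z^2=-2$, $Z\cdot\bar C=0$.* Then $\mathcal O(Z)|_{\bar C}$ is trivial. The choice of the four points forces $Z\cdot\varepsilon_l=0$ for all $l$. So the image of $\pi^{-1}(Z)$ in $\mathbb P^1\times\mathbb P^1$ misses the ample curve $C_0$, and is therefore finite. Hence $Z$ is one of the $R_l$. But $A\cdot R_l\in\{0,4j\}$, a contradiction.

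*Case $Z^2=-1$, $Z\cdot\bar C=1$.* Put $b=Z\cdot B$ and $c=Z\cdot R_1$. The orthogonal projection of $Z$ to the span of $B,\bar C,R_1$ is
$$Z'=\tfrac12(B+b\bar C-cR_1),\qquad Z'^2=b-\tfrac12c^2 .$$
By the Hodge index theorem $Z'^2\ge-1$, with equality only if $Z\equiv Z'$. On the other hand,
$$-1\ge A\cdot Z=b+2j^2-2jc=Z'^2+\tfrac12(c-2j)^2 .$$
So $Z\equiv Z'$, $c=2j$ and $b=2j^2-1$. Then $Z\cdot\varepsilon_1=b/2$ is not an integer, a contradiction. ∎

**Proof of Theorem 1(b).** Put $E'=E_9+\dots+E_r$ and
$$P_l=H+2l^2F-4lE'=H+2l(l-2k)F+4l(Q_1+\dots+Q_k).$$
Let $l\ge2k$. The second expression shows that $P_l$ is nonnegative on every curve contained in no $Q_i$. Its restriction to $Q_i$ is
$$(f_1+l^2C-2le_9)+(f_2+l^2C-2le_9),$$
which is nef by Lemma 5. So $P_l$ is nef.

Since $P_{j-1}+P_{j+1}-2P_j=4F$, we have
$$D=aP_j+F=\tfrac14P_{j-1}+\big(a-\tfrac12\big)P_j+\tfrac14P_{j+1}.$$
The three nef classes on the right form a basis of the real span of $H,F,E'$, and their coefficients are positive. This span contains the class $A=cH-\sum_{i=1}^rE_i$, which is ample for $c\gg0$. Hence $D-\epsilon A$ is nef for small $\epsilon>0$, and $D$ is ample.

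The class $D$ is standard because $m\ge n$ and $d>2m$. We have $e=4a$, and for every $i$,
$$q(D)=q_i=4am+(a+1)^2-t(n)=4a+(a+1)^2-2aj=a+1 .$$
The class $D-\sum Q_i$ has nonnegative degree and multiplicities, so $h^0(D)\ge\chi(D-\sum Q_i)$. By (1),
$$h^1(D)\ge 2ak(k-1)-k(a+1)\ge k(a-1).$$

Finally, $\chi(aH+\mu F)-\chi(aH+(\mu-1)F)=4a\mu+(a+1)^2$. Summing over $1\le\mu\le m$ gives $\chi(aH+mF)>2am^2>8a^3j^4$. Since $n\ge7$, we have $T(n)\le n^3/4$, so $kT(n)\le16ka^3j^3<8a^3j^4$. Therefore $\chi(D)>0$. ∎

## 4. One fat point on a surface

Zahariuc [Z2] proved that general fat points impose the expected number of conditions on the complete "Du Val" systems on $\mathbb P^2$ blown up at nine very general points. These are the systems $|\mu C+e_8|$ below. We need a version for an *arbitrary* subspace of sections, and we prove it directly. The idea of degenerating to a ruled surface over an elliptic curve comes from [Pe, Z1, Z2].

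**Lemma 6.** *For every elliptic curve $C$ there is a countable set $\Sigma\subset\operatorname{Pic}^0C$ with the following property. Let $S$ be a smooth irreducible projective surface containing $C$ with normal bundle $N\in\operatorname{Pic}^0C\setminus\Sigma$. Let $L$ be a line bundle with $L\cdot C=1$, let $U\subset H^0(S,L)$ be any subspace, and let $n\geq 1$. Then for general $x\in S$,*
$$\dim\{s\in U:\operatorname{mult}_xs\ge n\}=\max\{0,\ \dim U-t(n)\}.$$

*Proof.* Write $C=\mathbb C/(\mathbb Z+\omega\mathbb Z)$ with $\operatorname{Im}\omega>0$, and let $\theta(z)=\sum_{l\in\mathbb Z}\exp(\pi i\omega l^2+2\pi ilz)$.

*Step 1: the functions $z^b\theta^{(a)}(z)$, $a,b\ge0$, are linearly independent.* Suppose $\sum_bz^bP_b(\partial_z)\theta=0$ for some polynomials $P_b$. Since $\theta$ has period $1$, we get $\sum_b(z+c)^b\,(P_b(\partial_z)\theta)(z)=0$ for all integers $c$. This is a polynomial in $z+c$, so $P_b(\partial_z)\theta=0$ for each $b$. All Fourier coefficients of $\theta$ are nonzero. Hence $P_b(2\pi il)=0$ for all $l\in\mathbb Z$, and $P_b=0$.

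*Step 2: definition of $\Sigma$.* List these functions as $g_1,g_2,\dots$ in order of nondecreasing $a+b$. For a nonempty set $J=\{j_1<\dots<j_\rho\}$ of nonnegative integers, put
$$\Delta_J(z,\eta)=\det\big(g_u(z+j_v\eta)\big)_{1\le u,v\le\rho}.$$
By Taylor expansion, the coefficient of $\eta^{\rho(\rho-1)/2}$ in $\Delta_J$ is
$$\frac{\prod_{u<v}(j_v-j_u)}{0!\,1!\cdots(\rho-1)!}\;W(g_1,\dots,g_\rho)(z),$$
where $W$ is the Wronskian. By Step 1 this is not the zero function. So there are only countably many $\eta$ such that $\Delta_J(\cdot,\eta)\equiv0$ for some $J$. Call these values, and also $\eta=0$, *bad*.

Every line bundle of degree zero on $C$ is defined by the multipliers $1$ and $\exp(-2\pi i\eta)$ for the periods $1$ and $\omega$, for some $\eta\in\mathbb C$. Let $\Sigma$ be the set of $N$ such that $N^{-1}$ is defined by a bad $\eta$.

*Step 3: degeneration.* Let $N^{-1}$ be defined by $\eta$. Choose the origin of $C$ so that $\theta$ is a section of $L|_C$. Then $H^0(C,L\otimes N^{-j})$ is one-dimensional and is spanned by $\theta(z+j\eta)$.

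Filter $U$ by order of vanishing along $C$. The $j$-th graded piece embeds in $H^0(C,L\otimes N^{-j})$. So $U$ has a basis $(s_j)_{j\in I}$ in which $s_j$ has order exactly $j$. Near a point of $C$, choose analytic coordinates $(z,y)$ with $C=\{y=0\}$, and a frame of $L$, compatible with the above trivializations of $N^{-1}$ and $L|_C$. After scaling the basis,
$$s_j(z,y)=y^j\big(\theta(z+j\eta)+O(y)\big).$$
As $\epsilon\to0$, the functions $\epsilon^{-j}s_j(z,\epsilon\exp w)$ converge locally uniformly to $\theta(z+j\eta)\exp(jw)$. Their matrix of derivatives of order less than $n$ at $(z,w)=(z_0,0)$ therefore converges to
$$\big(j^b\,\theta^{(a)}(z_0+j\eta)\big)_{a+b<n,\ j\in I}.$$
Since $\eta\neq0$, this matrix has the same row space as $\big(g_u(z_0+j\eta)\big)_{u\le t(n),\,j\in I}$. By Step 2 it has maximal rank for a suitable $z_0$ in the chart.

For small $\epsilon\ne0$, the pair $(z,w)$ is a coordinate system at the point $(z,y)=(z_0,\epsilon)$. So the map from $U$ to jets of order less than $n$ has maximal rank at that point. Maximal rank is a Zariski open condition on the point. ∎

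## 5. The dimension formula

### A numerical lemma

Fix positive integers $n_1,\dots,n_k$. For an integer $\sigma\ge0$ put
$$G(\sigma)=\max_{0\le b_i\le n_i}\Big[t\Big(\sigma+\sum b_i\Big)-\sum T(b_i)\Big],$$
and for $\sigma\geq1$ put $w(\sigma)=G(\sigma)-G(\sigma-1)$. Substituting $b_i=n_i-a_i$, the formula in Theorem 2 reads
$$h^0(D)=G(\sigma),\qquad \sigma=m+1-\sum n_i .$$

Let $k_s=\#\{i:n_i\ge s\}$ and $K_s=k_1+\dots+k_s$, with $K_0=0$. Define
$$G_s(\sigma)=t(\sigma+K_s)-\sum_iT(\min(n_i,s))\quad(s\ge0),$$
$$\tau_s=t(s)-K_{s-1}-\frac{k_s+1}2\quad(s\ge1).$$

**Lemma 7.** (a) *Let $k\ge1$ and $\sigma\ge0$. The set $\{s\ge1:\tau_s\le\sigma\}$ is a nonempty interval $\{1,\dots,s(\sigma)\}$, and $G(\sigma)=G_{s(\sigma)}(\sigma)$.*

(b) *Let $k\ge0$ and $1\le v\le\sigma$. If $w(\sigma)<t(v)$, then $w(\sigma+1)<t(v+1)$.*

*Proof.* (a) Put
$$d_s=\tau_{s+1}-\tau_s=s+1-\tfrac12(k_s+k_{s+1}).$$
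The $k_s$ are nonincreasing, so $d_{s+1}\ge d_s+1$. Also $\tau_1=(1-k)/2\le0$. Thus $(\tau_s)$ is convex and tends to infinity, which proves the first assertion.

Consider the multiset in which $t(s)$ occurs $k_s$ times, and let $\rho(\ell)$ be the sum of its $\ell$ smallest members. Since $T(b)=t(1)+\dots+t(b)$, we have $\sum T(b_i)\ge\rho(\sum b_i)$, with equality for $b_i=\min(n_i,s)$. The function $t(\sigma+\ell)-\rho(\ell)$ is convex on each interval $K_{s-1}\le\ell\le K_s$, so its maximum there is at an endpoint. Hence $G=\max_sG_s$. The second assertion now follows from the identity
$$G_s(\sigma)-G_{s-1}(\sigma)=k_s(\sigma-\tau_s). \tag{2}$$

(b) If $k=0$, then $w(\sigma)=\sigma$ and the claim is clear. Otherwise let $s=s(\sigma-1)$. The inequality $\tau_s\le\sigma-1$ gives $t(s)<\sigma+K_s$. By (a),
$$t(s)<\sigma+K_s=G_s(\sigma)-G_s(\sigma-1)\le w(\sigma)<t(v).$$
So $s\le v-1\le\sigma-1<\tau_{s+1}$. Since $\tau_1\le0$, we get $d_1+\dots+d_s>s$, and hence $d_s>1$.

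This has two consequences. First, $k_{s+1}\le\frac12(k_s+k_{s+1})<s$. Second, $d_{s+1}>2$, so $\tau_{s+2}>\sigma+1$, and $s':=s(\sigma+1)$ is at most $s+1$. Therefore
$$w(\sigma+1)\le G_{s'}(\sigma+1)-G_{s'}(\sigma)\le\sigma+1+K_s+k_{s+1}<t(v)+1+s<t(v+1).\qquad∎$$

### Proof of Theorem 2

Put $D_m=mF+E_8=(2m;m^7,m-1)$. A direct computation gives $\chi(D_m)=t(m+1)$, so the two maxima in the theorem agree. We prove
$$h^0\Big(D_m-\sum n_iE_{8+i}\Big)=G(\sigma)\qquad\text{whenever }\ \sigma=m+1-\sum n_i\ge0, \tag{3}$$
allowing also $k=0$ and $m\in\{-1,0\}$.

*Lower bound.* We have $h^0(D_\mu)\ge t(\mu+1)$ for all $\mu\ge-1$. For $\mu\ge1$ this is the parameter count, and for $\mu=-1,0$ it is clear. Subtracting the effective class $\sum a_i(F-E_{8+i})$ and counting conditions at the last $k$ points gives "$\ge$" in (3). This holds for any distinct points.

*Upper bound.* By semicontinuity we may choose $p_1,\dots,p_8$ conveniently. Take them on a smooth elliptic quartic $C$ so that $N=\mathcal O_C(2)(-p_1-\dots-p_8)$ is not in the set $\Sigma$ of Lemma 6.

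Let $S$ be the strict transform of any smooth quadric containing $C$. Then $F|_S=\mathcal O_S(C)$, and $C\subset S$ has normal bundle $N$. The bundle
$$L_\mu=D_\mu|_S=\mathcal O_S(\mu C+e_8)$$
has degree one on $C$, so Lemma 6 applies to it.

We use induction on $k$, proving (3) for very general $p_9,\dots,p_{8+k}$ and for all $m$ and $n_i$ at once.

Let $k=0$. Neither $L_{-1}$ nor $D_{-1}$ has sections. Restricting repeatedly to $C$ gives $h^0(L_\mu)\le\mu+1$. Restricting repeatedly to $S$ then gives $h^0(D_m)\le t(m+1)$. By the lower bound, equality holds in both:
$$h^0(D_m)=t(m+1),\qquad h^0(S,L_\mu)=\mu+1\qquad(m,\mu\ge-1). \tag{4}$$

Let $k\ge1$. We use the standard restriction (Horace) method. Let $X'$ be the blow-up at the first $7+k$ points, and let $G',w'$ be the functions attached to $n_1,\dots,n_{k-1}$. For $0\le v\le n_k$ put
$$A_v=D_{m-n_k+v}-\sum_{i<k}n_iE_{8+i}\quad\text{on }X'.$$
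By induction, $h^0(A_v)=G'(\sigma+v)$.

Choose $S$ as above, missing $p_9,\dots,p_{7+k}$. Since $A_v-S=A_{v-1}$, the image $U_v$ of $H^0(A_v)$ in $H^0(S,L_{m-n_k+v})$ has dimension $w'(\sigma+v)$ for $v\ge1$. Take the last point to be a general point $x\in S$. Let $V_v\subset H^0(A_v)$ be the space of sections with multiplicity at least $v$ at $x$. There are exact sequences
$$0\to V_{v-1}\to V_v\to\{s\in U_v:\operatorname{mult}_xs\ge v\}.$$
Put $\delta_v=w'(\sigma+v)-t(v)$. Lemma 6 gives
$$\dim V_{n_k}\le G'(\sigma)+\sum_{v=1}^{n_k}\max(0,\delta_v).$$
By Lemma 7(b), applied at $\sigma+v\ge v$, the inequality $\delta_v<0$ implies $\delta_{v+1}<0$. So the right side equals
$$G'(\sigma)+\max_{0\le b\le n_k}\sum_{v=1}^b\delta_v=\max_{0\le b\le n_k}\big[G'(\sigma+b)-T(b)\big]=G(\sigma).$$
The space $V_{n_k}$ is the space of sections in (3), so semicontinuity in the last point completes the induction.

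Finally, let $n=\max n_i$. Then $\chi(D)=G_n(\sigma)$, and $G_s=G_n$ for $s\ge n$. By Lemma 7(a) and (2), $h^1(D)=0$ if and only if $\tau_n\le\sigma$. Since $K_n=\sum n_i$ and $k_n=\kappa$,
$$\sigma-\tau_n=m+1-t(n)-\frac{\kappa-1}2 .\qquad∎$$

## 6. Speciality that needs all the points

### Proof of Theorem 3

Since $n\ge2k$, we have $t(n)\ge kn+k$, and so
$$m-kn\ge \tfrac32k-2\ge1. \tag{5}$$
Thus $D$ is standard, Theorem 2 applies, and $q(D)=m+1-t(n)=k/2-1$. Put
$$M=D-\sum Q_i=D_{m-k}-(n-1)\sum E_{8+i}.$$
With $\sigma=m+1-kn$ we find $\tau_n=\sigma+\frac12$ and $\tau_{n-1}=\tau_n-(n-k)\le\sigma$. So $s(\sigma)=n-1$. By (3), Lemma 7(a) and (2),
$$h^0(D)=G_{n-1}(\sigma)=\chi(M)=\chi(D)+k/2 .$$
Also $h^0(D)\ge t(\sigma)>0$. Hence $D$ is special, with $h^1(D)=k/2$.

Since $\chi(M)\le h^0(M)\le h^0(D)$, we also get
$$h^1(M)=0,\qquad |D|=Q_1+\dots+Q_k+|M| .$$

**(a)** Fix $i$. The surface $Q_i$ is the blow-up, at one further point, of a surface $S$ as in Section 5. Put $\Lambda=M|_{Q_i}=L_{m-k}-(n-1)e_9$. By (4) and Lemma 6,
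$$h^0(\Lambda)=n-\tfrac k2-1\ge2,\qquad h^0(\Lambda-C)=h^0(\Lambda)-1,\qquad h^0(\Lambda-e_9)=0 .$$
So a general $\Gamma_i\in|\Lambda|$ contains neither $C$ nor $e_9$.

Every irreducible curve $Z\ne C$ on $S$ has $Z\cdot C>0$. Otherwise $\mathcal O(Z)|_C$ would be trivial. Since the eight points are very general on $C$, this would force $Z\cdot e_l=0$ for $l\le8$. Then $Z$ would come from a curve on $\mathbb P^1\times\mathbb P^1$ disjoint from a curve of bidegree $(2,2)$, which is impossible.

As $L_{m-k}\cdot C=1$, it follows that $\Gamma_i$ is reduced and irreducible. It moves, so $|\Lambda|$ has finite base locus. It is not rational: the general member of a covering family of rational curves on a smooth projective surface has negative canonical degree, whereas
$$K_{Q_i}\cdot\Gamma_i=(e_9-C)\cdot\Lambda=n-2>0 .$$

Next apply Theorem 2 to $M-Q_i$. Its parameter is $m-k-1$, and its last multiplicities are $n-1$ (occurring $k-1$ times) and $n-2$. The criterion reads $n-k/2-2\ge(k-2)/2$, which holds. So $h^1(M-Q_i)=0$, and $|M|$ cuts the complete system $|\Lambda|$ on $Q_i$.

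The system $|D_1|=|(2;1^7)|$ contains $|F|+E_8$, and it has a member disjoint from $E_8$. So its base locus lies in $C$. By (5), the decomposition
$$M=(n-1)\sum Q_i+(m-kn-1)F+D_1$$
shows that the base locus of $|M|$ lies in $\bigcup Q_i$. By the two preceding paragraphs it is therefore finite.

Hence the base locus of $|D|$ is $\bigcup Q_i$. By Bertini's theorem, a general member of $|M|$ has finitely many singular points. So the singular locus of a general member of $|D|$ consists of $C,\Gamma_1,\dots,\Gamma_k$ and finitely many points. None of these curves is rational.

**(b)** If we omit one of the last $k$ points, Theorem 2 applies with $\kappa=k-1$. Since $m+1-t(n)=(\kappa-1)/2$, it gives $h^1=0$.

Suppose we omit one of the first eight points. It suffices to show that seven general $m$-fold points and $k$ general $n$-fold points impose independent conditions on forms of degree $2m$. Let the $k$ points tend to a single general point $p$. The ideal of their union contains the product of their ideals, so the ideal of the flat limit contains $\mathfrak m_p^{kn}$. By (5), the limit is contained in the $(m-1)$-fold point at $p$. By (4) we have $h^1(D_m)=0$, so the limiting scheme imposes independent conditions. Semicontinuity proves (b).

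**(c)** The first assertion follows from $h^1(M)=h^2(M)=0$.

An irreducible subvariety of the base locus lies in some $Q_l$. So the support of $Y$ lies in $\bigcup_{l\ne i}Q_l$ for some $i$, and $Y$ misses $E_{8+i}$. The inclusion $\mathcal O(D)\to\mathcal O(D+nE_{8+i})$ is then an isomorphism near $Y$. Hence the restriction map factors through $H^1(X,D+nE_{8+i})$, which vanishes by (b). ∎

### Proof of Corollary 4

For a closed subscheme $Y\subset X$, put $\nu(D-Y)=h^0(D\otimes\mathcal I_Y)-h^1(D\otimes\mathcal I_Y)-1$ as in [Bo], and put $\nu(D)=\chi(D)-1$. For a special class $D$, Bocci's conjectures imply the following.

- *Numerical conjecture* [Bo, §2]: some multiple $Y$ of an irreducible variety satisfies $\nu(D-Y)>\nu(D)$. The variety is a special effect variety, or the first member of a special effect configuration.
- *Cohomological conjecture* [Bo, §3]: some irreducible variety $Y$ satisfies $h^0(D|_Y)=0$ and $h^1(D|_Y)>h^2(D\otimes\mathcal I_Y)$.

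Take $k=2$ and $n=4$ in Theorem 3. Then $D=(18;9^7,8,4^2)$ and $h^1(D)=1$. Let $\rho_Y\in\{0,1\}$ be the rank of $H^1(X,D)\to H^1(Y,D|_Y)$. The restriction sequence gives
$$\nu(D-Y)-\nu(D)=\rho_Y-h^0(D|_Y),\qquad h^1(D|_Y)-h^2(D\otimes\mathcal I_Y)=\rho_Y .$$
So each conjecture requires a subscheme $Y$ with irreducible support, $h^0(D|_Y)=0$ and $\rho_Y=1$. The vanishing of $h^0(D|_Y)$ puts $Y$ in the base locus. Theorem 3(c) then gives $\rho_Y=0$, a contradiction. ∎

## References

[BB] E. Ballico, M. C. Brambilla, *Postulation of general quartuple fat point schemes in $\mathbb P^3$*, J. Pure Appl. Algebra 213 (2009), 1002–1012.

[BBCS] E. Ballico, M. C. Brambilla, F. Caruso, M. Sala, *Postulation of general quintuple fat point schemes in $\mathbb P^3$*, arXiv:1103.5317.

[Bo] C. Bocci, *Special effect varieties in higher dimension*, arXiv:math/0411295.

[BDP] M. C. Brambilla, O. Dumitrescu, E. Postinghel, *On linear systems of $\mathbb P^3$ with nine base points*, Ann. Mat. Pura Appl. 195 (2016), 1551–1574.

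[Ci] C. Ciliberto, *Geometric aspects of polynomial interpolation in more variables and of Waring's problem*, European Congress of Mathematics I, Progr. Math. 201, Birkhäuser, 2001, 289–316.

[CHMR] C. Ciliberto, B. Harbourne, R. Miranda, J. Roé, *Variations on Nagata's conjecture*, arXiv:1202.0475.

[DL] C. De Volder, A. Laface, *On linear systems of $\mathbb P^3$ through multiple points*, J. Algebra 310 (2007).

[Du] M. Dumnicki, *Linear systems in $\mathbb P^3$ with low degrees and low multiplicities*, arXiv:0810.2117.

[LU04] A. Laface, L. Ugaglia, *A counterexample to a conjecture on linear systems on $\mathbb P^3$*, Adv. Geom. 4 (2004), 365–371.

[LU06] A. Laface, L. Ugaglia, *On a class of special linear systems of $\mathbb P^3$*, Trans. Amer. Math. Soc. 358 (2006), 5485–5500.

[LU12] A. Laface, L. Ugaglia, *Standard classes on the blow-up of $\mathbb P^n$ at points in very general position*, Comm. Algebra 40 (2012); arXiv:1004.4010.

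[LU26] A. Laface, L. Ugaglia, *Irrational Seshadri constants from dihedral orbits*, arXiv:2609.26521.

[Pe] I. Petrakiev, *Multiple points in $\mathbb P^2$ and degenerations to elliptic curves*, arXiv:math/0403464.

[Z1] A. Zahariuc, *Elliptic surfaces and linear systems with fat points*, arXiv:1711.09323.

[Z2] A. Zahariuc, *Interpolation of fat points on K3 and abelian surfaces*, arXiv:2312.12092.
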